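# Uniform Generation and Sparse Unlabelled Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orbit counting reduces the uniform generation of an unlabelled graph to the generation of a labelled graph together with one of its automorphisms. Since the 1980s, this has given efficient algorithms whenever almost all of the graphs in question are asymmetric, but that excludes graphs with few edges. We remove the restriction. For every $n$ and $m$, we generate an exactly uniform unlabelled graph with $n$ vertices and $m$ edges in expected time $O(n+m)$, after polynomial-time preprocessing. We also generate an exactly uniform *connected* unlabelled graph in expected polynomial time for every feasible $n$ and $m$, with no bound on the degrees. For connected graphs, we split an automorphism of the 2-core into a fixed part, which can be counted exactly, and a moved part, which has a short description. Both algorithms yield fully polynomial randomized approximation schemes for the corresponding counting problems.

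**Key words:** unlabelled graphs, exact sampling, orbit counting, connected graphs, rooted trees, rejection sampling, approximate counting

## 1. Introduction

An unlabelled graph records a pattern of connections without naming the vertices. It is the natural object whenever two relabellings should count as one example, as in the enumeration of chemical structures, the testing of graph algorithms, and the search for counterexamples. Drawing a labelled graph and erasing its labels does not produce a uniform sample, because each isomorphism class then appears with probability inversely proportional to its number of automorphisms. In this paper, we ask whether this bias can be removed exactly and efficiently for every prescribed number $n$ of vertices and $m$ of edges.

The standard approach is due to Dixon and Wilf (1983), who observed that a uniform pair, consisting of a labelled graph and one of its automorphisms, projects to a uniform isomorphism class. Their algorithm needs the number of unlabelled graphs in advance. Wormald (1987) replaced this number by upper bounds and a rejection step, and he also treated a prescribed number of edges, for $m$ in a range where almost every graph is asymmetric. Wright (1971) identifies how far such a range can extend: the identity permutation dominates the orbit count if and only if
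$$\frac1n\min\Big\{m,\binom n2-m\Big\}-\frac12\log n\to\infty .$$
To our knowledge, no polynomial-time algorithm covering the remaining values of $m$ has been given, either for all graphs or for connected graphs.

Several other lines of work address unlabelled sampling; Goldberg (2001) gives a survey. Jerrum (1993) proposed a Markov chain for general group actions, which Goldberg and Jerrum (2002) showed can mix slowly. Recursive methods handle trees (Nijenhuis and Wilf 1978, Wilf 1981) and other decomposable classes (Bodirsky et al. 2011). Hébert-Johnson and Lokshtanov (2025) extend Wormald's method to chordal graphs, and a recent preprint (arXiv:2612.23890) treats connected graphs of bounded degree with a given joint-degree matrix in quasipolynomial time.

Two earlier ideas are closest to our arguments. Wright (1974) and Łuczak (1991) analyze sparse unlabelled graphs asymptotically by setting the isolated vertices aside, and we turn this into an exact algorithm. Connected graphs have no isolated vertices to set aside, yet their pendant trees can contribute exponentially many automorphisms. Goldberg and Jerrum (1999) deal with this by separating the trees from the core, and they sample connected multigraphs with a given degree sequence when the degrees are bounded by a constant. We use the same separation. Our graphs are simple and their degrees are unbounded, however, and we control the symmetries of the core by a different argument, which requires no asymptotic formula for the number of connected graphs.

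We have two main results. Theorem 1 samples all unlabelled graphs with given $n$ and $m$ in linear expected time after preprocessing, and Theorem 2 samples the connected ones in expected polynomial time. Section 2 sets out the rejection framework and the facts we need about trees. Section 3 proves Theorem 1. Section 4 introduces a family of marked graphs and compares its counts at different sizes, and Section 5 uses these comparisons to prove Theorem 2. Section 6 assembles the algorithm and applies it to approximate counting, and Section 7 concludes.

## 2. Problem, Conventions, and Background Tools

### 2.1. Unlabelled Graphs, Orbit Counting, and Weighted Codes

All graphs are finite and simple. An unlabelled graph is an isomorphism class, and an algorithm outputs a class by outputting one of its members. Let $u(n,m)$ be the number of unlabelled graphs with $n$ vertices and $m$ edges, and let $u_c(n,m)$ be the number that are connected. We write $[k]=\{1,\dots,k\}$ and $N_k=\binom k2$. The letter $C$ denotes an absolute constant whose value may change from line to line.

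Our algorithms use fair random bits and exact arithmetic. A choice with rational probabilities of polynomial bit length can be made exactly in expected polynomial time. Linear time bounds refer to a random access machine with words of $O(\log n)$ bits and random words at unit cost.

**Definition 1 (Weighted Encoding).** A weighted encoding of a finite set $\mathcal U$ is a finite set of *codes* with positive weights. Some codes are *valid*, and each valid code represents an element of $\mathcal U$. We require that the codes representing any one element have total weight exactly 1. The total weight of all codes, valid or not, is denoted by $W$.

**Lemma 1.** *Draw codes independently, with probabilities proportional to their weights, until a valid one appears. The element it represents is uniform on $\mathcal U$, and the expected number of draws is $W/|\mathcal U|$.*

*Proof.* A single draw produces each element with probability $1/W$. ∎

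We will obtain encodings from two forms of orbit counting. Let $X$ be a structure on $k$ points with automorphism group $\Gamma$. There are $k!/|\Gamma|$ copies of $X$ on $[k]$, so
$$\#\{(X',g): X'\text{ is a copy of }X\text{ on }[k],\ g\in\operatorname{Aut}X'\}=k!. \tag{1}$$
Writing $Z_\Gamma(g)$ for the centralizer of $g$, the class equation gives
$$\sum_{\text{conjugacy classes }[g]\text{ of }\Gamma}\frac1{|Z_\Gamma(g)|}=1. \tag{2}$$

### 2.2. Rooted Trees and Their Vertex Orbits

By a *rooted tree* we mean an isomorphism class, and its size is its number of vertices. Let $r_q$ count the rooted trees of size $q$, and let $T(z)=\sum_{q\ge1}r_qz^q$. Then
$$T(z)=z\exp\Big(\sum_{i\ge1}T(z^i)/i\Big), \tag{3}$$
and $T$ has radius of convergence $0.338\ldots$ (Pólya 1937, Otter 1948). Rooted trees of a given size can be counted and sampled uniformly in polynomial time (Nijenhuis and Wilf 1978). By convolution, so can tuples and sequences of rooted trees of a given total size.

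We also use the bounds
$$r_q\ge2^{q-2},\qquad T(1/4)\le1/2. \tag{4}$$
The first holds because every composition of $q-1$ occurs as the list of level sizes below the root. The second holds because $r_q$ is at most the number of plane trees of size $q$, whose generating function is $(1-\sqrt{1-4z})/2$.

The *vertex orbits* of a tuple of rooted trees are the orbits of the individual trees under their root-preserving automorphisms. For a single large tree, a linear number of vertices is known to be fixed by a random automorphism (see Panagiotou and Stufler 2018). We need a version that is uniform in the number of trees.

**Lemma 2.** *There is a constant $\varepsilon\in(0,1]$ such that, for all $n\ge k\ge1$, a uniform $k$-tuple of rooted trees of total size $n$ has at least $\varepsilon n$ vertex orbits on average.*

*Proof.* A rooted tree with a distinguished vertex, taken up to isomorphism, is a nonempty sequence of rooted trees arranged along the path from the root to that vertex (Joyal 1981). Its generating function is therefore $P=T/(1-T)=\sum_{n\ge1}s_nz^n$. Put $s_0=1$. Since $r_{q+1}\ge r_q$, for $n\ge1$ we have
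$$s_{n+1}=s_n+\sum_{q=1}^nr_{q+1}s_{n-q}\ge2s_n .$$
Thus $(1-2z)P$ has nonnegative coefficients. The total number of vertex orbits over all $k$-tuples of size $n$ is $o_n=[z^n]\,kT^{k-1}P$, and it follows that $o_{n-s}\le2^{-s}o_n$.

Differentiating (3) gives $zT'=P(1+R)$, where $R(z)=\sum_{i\ge2}z^iT'(z^i)$. Hence
$$n\,[z^n]T^k=[z^n]\,kT^{k-1}P\,(1+R)\le\big(1+R(1/2)\big)\,o_n .$$
Finally, $R(1/2)\le T'(1/4)/2<\infty$, so we may take $\varepsilon=1/(1+R(1/2))$. ∎

## 3. Exact Uniformity through Removal of Isolated Vertices

We begin with graphs that need not be connected.

**Theorem 1.** *Given $n$ and $0\le m\le N_n$, and after deterministic preprocessing in time polynomial in $n$, an exactly uniform unlabelled graph with $n$ vertices and $m$ edges can be generated in expected time $O(n+m)$.*

We use one encoding for sparse graphs and another for dense graphs. Both will be compared with
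$$\ell(k,m)=\frac1{k!}\binom{N_k}{m},\qquad L(n,m)=\sum_{k=0}^n\ell(k,m).$$
Let $k!\,\ell^*(k)$ count the graphs on $[k]$ with $m$ edges and no isolated vertex. Then $\ell(f,m)=\sum_{k\le f}\ell^*(k)/(f-k)!$ and $\sum_{k\le n}\ell^*(k)\le u(n,m)$. Therefore
$$L(n,m)\le e\,u(n,m). \tag{5}$$

Once the isolated vertices are deleted, an automorphism can move many vertices only if many edges meet those vertices. The first encoding exploits this. Its codes have a *type* $(f,j,h,i)$ of nonnegative integers satisfying
$$f+j\le n,\qquad h\le m,\qquad j\le2h,\qquad i\le h/2.$$
With $J=\{f+1,\dots,f+j\}$, a code of this type has weight $1/(f!\,j!)$ and consists of:

1. a graph on $[f]$ with $m-h$ edges;
2. a permutation $\sigma$ of $J$, extended by the identity on $[f]$;
3. a subset $B$ of $J$;
4. a set $E$ of $i$ pairs from $[f+j]$, each of which meets $J$.

For the code to be valid, we first require that $\sigma$ fix no point of $J$, that each element of $B$ be the smaller point of a 2-cycle of $\sigma$, and that each pair in $E$ be the lexicographically least member of a $\sigma$-orbit of at least two pairs. We then add to the graph the edges $\{v,\sigma v\}$ for $v\in B$ and the orbits of the pairs in $E$. The resulting graph on $[f+j]$ must have $m$ edges and no isolated vertex. A valid code represents this graph together with $n-f-j$ isolated vertices.

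**Proposition 1.** *These codes form a weighted encoding of the unlabelled graphs with $n$ vertices and $m$ edges. Uniformly for $n/2\le m\le n^{11/10}$, as $n\to\infty$,*
$$W\le(1+o(1))\,L(n,m).$$

*Proof.* Let $H$ be a graph on $[f+j]$ with $m$ edges and no isolated vertex, and let $\sigma$ be an automorphism whose fixed set is $[f]$. If $h$ edges meet $J$, then $j\le2h$. Such an edge forms an orbit by itself only if it is a 2-cycle of $\sigma$, and the other such edges form at most $h/2$ orbits. So $(H,\sigma)$ has exactly one valid code. There are $\binom{f+j}{f}$ possible fixed sets of size $f$, and $\binom{f+j}{f}/(f+j)!=1/(f!\,j!)$. By (1), every isomorphism class receives weight 1.

At most $2hn$ pairs meet $J$. For $h\ge1$, summing over $j$, $B$, $i$ and $E$ contributes at most
$$\sum_{j\le2h}2^j\sum_{i\le h/2}\binom{2hn}{i}\le2\cdot4^h(4en)^{h/2}\le(28\sqrt n)^h ,$$
and for $h=0$ it contributes 1. The choice of $\sigma$ cancels the factor $1/j!$. Hence
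$$W\le\sum_{f\le n}\sum_{h\le m}\ell(f,m-h)\,(28\sqrt n)^h .$$

Let $f_0=\lceil n^{9/10}\rceil$ and $\theta=84n^{-1/5}$, and take $n$ large. For $f\ge f_0$ and $s<m$,
$$\binom{N_f}{s+1}\Big/\binom{N_f}{s}\ge\frac{N_{f_0}-m}{m}\ge\frac{n^{7/10}}3 .$$
A summand with $f\ge f_0$ is therefore at most $\theta^h\ell(f,m)$. A summand with $f<f_0$ is at most $\theta^h\binom{N_{f_0}}m$, because $\ell(f,m-h)\le\binom{N_{f_0}}{m-h}$. Since $N_{2f_0}\ge4N_{f_0}$ and $m\ge n/2$,
$$f_0\binom{N_{f_0}}m\le f_0\,(2f_0)!\,4^{-m}\,\ell(2f_0,m)=o\big(L(n,m)\big).$$
Summing the geometric series in $\theta$ completes the proof. ∎

For dense graphs we use the method of Wormald (1987), and we include a short version to make the range explicit. Write $N=N_n$ and $\kappa=\lfloor n^{1/10}/4\rfloor$, and let
$$M_0=\binom Nm,\qquad M_j=\Big\lfloor(N+1)\binom Nm2^{-\kappa j}\Big\rfloor\quad(j\ge2).$$
A code is a permutation $\sigma$ of $[n]$ together with an integer $1\le y\le M_j$, where $j$ is the number of points that $\sigma$ moves. Its weight is $1/n!$. It is valid if there are at least $y$ graphs with $m$ edges that are invariant under $\sigma$, and it then represents the $y$th of them. An invariant graph is a union of orbits of pairs, so these graphs can be counted and unranked in polynomial time by the subset-sum recursion.

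**Proposition 2.** *For $n^{11/10}<m\le N/2$, these codes form a weighted encoding with $W=(1+\delta)\,\ell(n,m)$, where $\delta$ tends to zero faster than any power of $1/n$.*

*Proof.* Let $p=m/N\le1/2$, and include each pair independently with probability $p$. Suppose $\sigma$ moves $j$ points. Each of them lies in at least $n-2$ moved pairs, so at least $j(n-2)/2$ pairs are moved. An orbit of $s\ge2$ pairs is entirely present or entirely absent with probability
$$p^s+(1-p)^s\le\big(p^2+(1-p)^2\big)^{s/2}\le e^{-ps/2}.$$
The random graph is thus invariant with probability at most $e^{-pj(n-2)/4}\le2^{-\kappa j}$. It has exactly $m$ edges with probability at least $1/(N+1)$, because $m$ is the mode. Hence at most $M_j$ graphs with $m$ edges are invariant, and (1) shows that we have an encoding. At most $n^j$ permutations move exactly $j$ points, so $\delta\le(N+1)\sum_{j=2}^n(n2^{-\kappa})^j$. ∎

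*Proof of Theorem 1.* By complementation we may assume $m\le N_n/2$, and the case $m=0$ is trivial. If $1\le m\le n^{11/10}$, we apply Proposition 1 with $\min(n,2m)$ in place of $n$ and then add isolated vertices. Otherwise we apply Proposition 2. By (5) and Lemma 1, the expected number of draws is bounded by an absolute constant. The encodings are exact at all sizes, so the finitely many small cases affect only this constant.

In preprocessing, we tabulate the total weight of each type, or of each value of $j$ in the dense case. We also store the first $K\log n$ binary digits of the cumulative probabilities, for a large constant $K$. A type is selected by binary search against a lazily generated uniform number. Exact arithmetic is needed only when the stored digits do not decide the search, which has probability $n^{O(1)-K}$.

In the sparse case, the rest of a draw consists of uniform subsets and a uniform permutation, of total size $O(m)$. Decoding stops as soon as more than $m$ edges appear. Both steps take $O(n+m)$ expected time. In the dense case, a draw with $\sigma$ equal to the identity is simply a uniform labelled graph with $m$ edges. Other draws take expected polynomial time and occur with probability at most $\delta$. ∎

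## 4. Comparing Graph Counts through Marked Vertices

For sparse connected graphs, we will apply orbit counting to the 2-core. The part of the core fixed by an automorphism need not be connected, and it can have vertices of small degree where the moved part was attached. This section studies such pieces, with marks at the attachment points.

A *marked graph* is a graph with a set of marked vertices that meets every component. Its *base* is what remains after repeatedly deleting unmarked vertices of degree 1. The marked graph is recovered by attaching a rooted tree at each base vertex, with that vertex as the root.

**Definition 2 (Frame).** A frame is a marked graph on $[k]$ in which every unmarked vertex has degree at least 2, together with a rooted tree for each vertex. Its weight is $1/k!$. It has parameters $(n,m,a)$ if it has $a$ marks and attaching the trees produces $n$ vertices and $m$ edges. Let $A(n,m,a)$ be the total weight of these frames. We allow the empty frame, so $A(0,0,0)=1$.

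A marked graph with one mark is connected, and each of its isomorphism classes has weight at most 1. Therefore
$$A(n,m,1)\le n\,u_c(n,m). \tag{6}$$
The advantage of $A$ over $u_c$ is that we can compute it.

**Proposition 3.** *The number $A(n,m,a)$ can be computed in polynomial time, and a frame with these parameters can be drawn with probability proportional to its weight in expected polynomial time.*

*Proof.* Fix disjoint sets $X,Y,Z$ of sizes $x,y,w$. Let $D(x,y,w,s)$ count the graphs with $s$ edges on their union in which vertices of $Y$ have degree at least 1, vertices of $Z$ have degree at least 2, and every component meets $X\cup Y$. If $x+y=0$, this is 1 when $w=s=0$ and is 0 otherwise.

If $x+y>0$, remove a specified vertex $v$, taken from $X$ if possible and otherwise from $Y$. Let $x',y'$ be the remaining sizes. Move the neighbours of $v$ in $Y$ to $X$, and move its neighbours in $Z$ to $Y$. The original conditions are equivalent to the same conditions on the remaining graph, together with $\deg v\ge1$ if $v\in Y$. Thus
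$$D(x,y,w,s)=\sum_{i,j,l}\binom{x'}i\binom{y'}j\binom wl\,D(x'+j,\ y'-j+l,\ w-l,\ s-i-j-l),$$
with the term $i=j=l=0$ omitted if $v\in Y$. Finally,
$$A(n,m,a)=\sum_{k=a}^n\frac1{k!}\binom ka\,D(a,0,k-a,k+m-n)\,[z^n]T^k .$$
There are polynomially many states and all terms are nonnegative, so we can sample by following the recursion. ∎

The next proposition measures the effect of adding an edge, exchanging a mark for an edge, and adding vertices in two different ways.

**Proposition 4.** *Let $a\ge1$, and let $\varepsilon$ be as in Lemma 2. If $n+2m\le\varepsilon^2n^2/2$, then*
$$A(n,m,a)\le\frac{4(m+1)}{\varepsilon^2n^2}\,A(n,m+1,a), \tag{7}$$
$$A(n,m,a)\le\frac{16(m+1)}{\varepsilon^2\,a\,n}\,A(n,m+1,a-1)\qquad(a\ge2). \tag{8}$$
*Without that condition, we have*
$$2^qA(n,m,a)\le4(n+q)\,A(n+q,m+q,a)\qquad(q\ge0), \tag{9}$$
$$A(n,m,a)\le\frac{n+1}m\,A(n+1,m+1,a)\qquad(m>n). \tag{10}$$

*Proof.* Let $\Psi(n,m,a)$ be the set of pairs $(G,\gamma)$, where $G$ is a marked graph on $[n]$ with $m$ edges and $a$ marks, and $\gamma$ is an automorphism fixing every base vertex. Given a labelled base with $k$ vertices, each $k$-tuple of rooted trees of total size $n$ arises from exactly $(n-k)!$ pairs, by (1). Hence
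$$|\Psi(n,m,a)|=n!\,A(n,m,a).$$
Let $\phi$ be the number of fixed points of $\gamma$. The mean number of fixed points in a permutation group equals its number of orbits. Lemma 2 therefore shows that $\phi$ has mean at least $\varepsilon n$, conditionally on any base.

We will use two closure properties. If $\gamma$ fixes $v$ and $v'$, it fixes the paths from these vertices to the base. The base of $G+vv'$ lies within the old base and these paths, so $\gamma$ fixes it pointwise. Also, removing a mark can only shrink the base, provided that every component retains a mark.

For (7), join an ordered pair of distinct, nonadjacent fixed points. There are at least $\phi^2-n-2m$ choices, which by Jensen's inequality is at least $\varepsilon^2n^2/2$ on average. Each element of $\Psi(n,m+1,a)$ is produced at most $2(m+1)$ times.

For (8), call a mark *solitary* if its component has no other mark. Let $\Psi_1$ consist of the pairs with at most $a/2$ solitary marks, and let $\Psi_2$ consist of the others. This division depends only on the base. Removing a nonsolitary mark gives
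$$\tfrac a2\,|\Psi_1|\le n\,|\Psi(n,m,a-1)|.$$
A pair in $\Psi_2$ has $a'>a/2$ solitary marks, so $a'\ge2$. Choose one of them, join it to a fixed point in another component, and unmark it. The solitary marks lie in distinct components, so there are at least $(a'-1)\phi\ge a\phi/4$ choices. The operation can be reversed from the new directed edge, and hence
$$\tfrac14\,a\,\varepsilon n\,|\Psi_2|\le2(m+1)\,|\Psi(n,m+1,a-1)|.$$
Applying (7) to the bound on $|\Psi_1|$ and adding the two bounds gives (8).

For (9), the case $q=0$ is trivial. Otherwise, attach any of the $r_q$ rooted trees of size $q$ as a new branch at vertex 1 of a frame. The weight is unchanged, and each resulting frame arises at most $n+q$ times. Now apply (4).

For (10), a frame on $[k]$ has $k+m-n$ edges before its trees are attached. Subdivide one of them with a new unmarked vertex $k+1$ that carries the one-vertex tree. This operation is injective, and it divides the weight by $k+1$. Since $k\le n<m$, we have $(k+m-n)/(k+1)\ge m/(n+1)$, which proves (10). ∎

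## 5. Decomposing Connected Graphs through Their Automorphisms

We can now state our second main result.

**Theorem 2.** *Given $n$ and $n-1\le m\le N_n$, an exactly uniform connected unlabelled graph with $n$ vertices and $m$ edges can be generated in expected time polynomial in $n$.*

The main range is $n<m\le n^{11/10}$. We first describe the part of a graph that an automorphism moves, then encode it, and finally bound the total weight of the codes.

Let $G$ be connected with $m>n$. Its 2-core $H$, obtained by repeatedly deleting vertices of degree 1, is connected, has minimum degree at least 2, and is not a cycle. The *decorated core* is $H$ together with the rooted tree attached at each vertex. Two such graphs are isomorphic exactly when their decorated cores are. An automorphism of the decorated core is a permutation of $V(H)$ that preserves the edges and the assignment of trees.

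Let $g$ be such an automorphism, other than the identity. We use the following terms.

- A *mark* is a fixed vertex of $H$ that has a moved neighbour. Let $a$ be the number of marks.
- A *hub* is a moved vertex of degree at least 3 in $H$. Let $j$ be the number of hubs.
- The edges of $H$ with a moved endpoint split into *threads*. These are paths, possibly closed, whose ends are marks or hubs and whose interior vertices are moved and have degree 2. Let $t$ be the number of threads.
- A *dart* is a thread with one of its two directions.

Let $q$ be the total size of the trees at the moved vertices of $H$, and put
$$\rho=t-j-a.$$

**Lemma 3.** *After labelling, the fixed vertices of $H$, with their induced edges, marks and trees, form a frame with parameters $(n-q,\ m-q-a-\rho,\ a)$. Moreover,*
$$1\le t\le m,\qquad j\le\min(q,2\rho),\qquad a\le q+3\rho,\qquad a+q\le n. \tag{11}$$
*If $g$ has $c_1$ orbits on the darts and $c_0$ orbits on the hubs, then*
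$$c_1-2c_0\le a+\rho. \tag{12}$$

*Proof.* All core neighbours of an unmarked fixed vertex are fixed, so it retains degree at least 2. Every component of the fixed subgraph contains a mark, because $H$ is connected and some vertex is moved. If the threads have $I$ interior vertices in total, they have $I+t$ edges, while the trees at moved vertices have $q-I-j$ edges. Thus $q+t-j=q+a+\rho$ edges lie outside the frame.

Every thread contains a moved vertex, so $g$ fixes no dart. Consequently, at least two darts start at each mark. At least three start at each hub, so $2t\ge2a+3j$, which says that $j\le2\rho$.

At most $2t-2a=2j+2\rho\le6\rho$ darts start at hubs. The second vertex of a dart starting at a mark is either an interior vertex or a hub. The first alternative accounts for at most $2q$ darts. The second accounts for at most $6\rho$, as we see by reversing the dart. Hence $2a\le2q+6\rho$. The remaining inequalities in (11) are immediate.

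For (12), we compare contributions to $c_1-2c_0$ and to $t-j=a+\rho$, counting each dart as one half of a thread. If $s$ darts start at marks, they form at most $s/2$ orbits and contribute $s/2$ to $t-j$. Now consider an orbit of $l\ge2$ hubs of degree $\Delta$. Its darts form at most $\Delta$ orbits, so it contributes at most $\Delta-2$ to $c_1-2c_0$. It contributes $l(\Delta-2)/2\ge\Delta-2$ to $t-j$. ∎

We now define two kinds of code. An *identity code* is a frame with parameters $(n,m,1)$, with its usual weight. It is valid if the mark is vertex 1 and has degree at least 2 before the trees are attached. It then represents the graph obtained by attaching the trees.

For the second kind, let $\mathcal B_t$ be the group of permutations of $\{\pm1,\dots,\pm t\}$ that commute with negation, and let $\operatorname{cyc}$ count the cycles of a permutation. A *symmetry code* has a type $(q,a,j,t)$ of nonnegative integers satisfying (11), and it consists of:

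1. a frame, on some set $[k]$, with parameters $(n-q,\ m-q-a-\rho,\ a)$;
2. permutations $\sigma\in S_j$ and $\tau\in\mathcal B_t$ with $\operatorname{cyc}\tau-2\operatorname{cyc}\sigma\le a+\rho$;
3. an element of $[a+j]$ for each cycle of $\tau$;
4. $t$ bits, and $t+j$ possibly empty sequences of rooted trees, of total size at most $q/2$.

Its weight is $1/(k!\,j!\,2^t\,t!)$.

To say which symmetry codes are valid, take a decorated core and an automorphism $g$ other than the identity. A *labelling* numbers the fixed vertices by $[k]$, the hubs by $[j]$, and the darts by $\pm1,\dots,\pm t$, with opposite darts receiving opposite numbers. We associate a code with the labelled pair as follows.

Item 1 is the frame from Lemma 3. Item 2 gives the actions of $g$ on the hubs and darts. Item 3 gives the starting vertex of the least dart in each cycle, where we list the marks in increasing order and then the hubs.

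Item 4 has a sequence for each hub, and a sequence and a bit for each thread. For the least hub in each orbit, record its tree. For the least thread $i$ in each orbit, read the trees at its $s$ interior vertices along the dart $+i$. If $+i$ and $-i$ lie in different cycles of $\tau$, record all $s$ trees. Otherwise the list is a palindrome, and we record its first $\lceil s/2\rceil$ trees and store the parity of $s$ in the bit. All other sequences are empty, and all other bits are zero.

This records exactly one tree from each orbit of moved core vertices. Every such orbit has at least two elements, so the total recorded size is at most $q/2$. By Lemma 3, we have obtained a symmetry code. We declare the codes obtained in this way to be valid, and each represents the graph from which it came.

**Proposition 5.** *For $m>n$, the identity and symmetry codes form a weighted encoding of the connected unlabelled graphs with $n$ vertices and $m$ edges. The total weight can be computed, and codes can be tested and decoded, in polynomial time. Codes can be drawn in expected polynomial time.*

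*Proof.* A valid symmetry code determines its labelled pair up to isomorphism. Indeed, the dart $\tau^s(i)$ starts at the image under $\sigma^s$ of the starting vertex of $i$, where marks are left fixed. It also carries the same list of trees as $i$, and the dart $-i$ carries the reversed list. These rules, together with the recorded hub trees, recover the decorated core and the action of $g$.

Let $\Gamma$ be the automorphism group of the decorated core. The automorphisms of the pair form the centralizer $Z_\Gamma(g)$, which acts freely on the $k!\,j!\,2^t\,t!$ labellings. The codes arising from the conjugacy class of $g$ therefore have total weight $1/|Z_\Gamma(g)|$. The valid identity codes correspond to the labelled copies of the decorated core and have total weight $1/|\Gamma|$. By (2), each graph receives weight 1.

To test a symmetry code, we attempt the reconstruction above. We check that it gives the decorated core of a connected simple graph with the required $n$ and $m$, together with an automorphism and a labelling. We then recompute the code and compare it with the original.

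There are polynomially many types. Within a type, item 1 is handled by Proposition 3 and item 4 by Section 2.2. For items 2 and 3, we have
$$\sum_{\sigma\in S_j}y^{\operatorname{cyc}\sigma}=\prod_{i=0}^{j-1}(y+i),\qquad\sum_{\tau\in\mathcal B_t}y^{\operatorname{cyc}\tau}=\prod_{i=0}^{t-1}(y^2+y+2i). \tag{13}$$
Both identities follow by successive insertion. In the second, the new points $\pm(i+1)$ form two fixed points, form one 2-cycle, or are inserted into existing cycles in one of $2i$ ways. These insertion rules count and sample permutations with given numbers of cycles. We choose an allowed pair of cycle numbers with the additional factor $(a+j)^{\operatorname{cyc}\tau}$, then choose the permutations, and then choose item 3 uniformly. ∎

It remains to show that the invalid codes do not overwhelm the valid ones. The frame of a symmetry code has fewer vertices and edges than the target graph, and Proposition 4 shows that this loss offsets the choices in items 2–4.

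**Proposition 6.** *For $n<m\le n^{11/10}$, this encoding satisfies $W\le Cn^4m\,u_c(n,m)$.*

*Proof.* We may assume that $n$ is large. Write $u_c=u_c(n,m)$ and $d=m/n$, so that $1<d\le n^{1/10}$. By (6), the identity codes have total weight at most $nu_c$. Fix a type of symmetry code, let $W'$ be its total weight, and put
$$A'=A(n-q,\ m-q-a-\rho,\ a).$$
We will show that $W'\le Cn\,u_c$. This suffices because there are at most $(n+1)^3m$ types.

We first bound the contribution of items 2–4. Since $a+j\le t$, the constraint in item 2 gives
$$(a+j)^{\operatorname{cyc}\tau}\le t^{(a+\rho)/2}\;t^{\operatorname{cyc}\sigma}\,(\sqrt t)^{\operatorname{cyc}\tau}.$$
We sum this over all $\sigma$ and $\tau$, using (13) and $t+\sqrt t\le2t$. After division by $j!\,2^t\,t!$, items 2 and 3 contribute at most
$$t^{(a+\rho)/2}\binom{t+j-1}{j}\binom{2t-1}{t}\le16^t\,t^{(a+\rho)/2}.$$
By (4), the number of choices for item 4 is at most
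$$2^t\cdot4^{q/2}\,\big(1-T(1/4)\big)^{-(t+j)}\le8^t\,2^q .$$
Now $t=a+j+\rho\le3(a+\rho)$ and $(a+\rho)^{a+\rho}\le2^{a+\rho}a^a\rho^\rho$, with $0^0=1$. Therefore
$$W'\le C^{a+\rho}\,a^{a/2}\,\rho^{\rho/2}\;2^qA'. \tag{14}$$

We next compare $2^qA'$ with $u_c$. Suppose that $a\ge1$, and let $b=\min(a,q)$ and $C_1=32/\varepsilon^2$. By (11), we have $b\le n/2$ and $a-b\le3\rho$. Apply Proposition 4 in the following order.

| Operation | Parameters reached | Factor at most |
|---|---|---|
| Apply (9) with $q-b$ new vertices | $(n-b,\ m-b-a-\rho,\ a)$ | $4n\,2^{-(q-b)}$ |
| Apply (8) $a-1$ times | $(n-b,\ m-b-\rho-1,\ 1)$ | $(C_1d)^{a-1}/a!$ |
| Apply (7) $\rho+1$ times | $(n-b,\ m-b,\ 1)$ | $(C_1d/n)^{\rho+1}$ |
| Apply (10) $b$ times | $(n,\ m,\ 1)$ | $(2/d)^b$ |

The second and third operations take place on at least $n/2$ vertices and with at most $n^{11/10}$ edges, so their hypothesis holds for large $n$. In the fourth, each factor has the form $(n-i+1)/(m-i)$ with $i\ge1$, and this is at most $n/(m-1)\le2/d$. Multiplying the factors and using (6), we obtain
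$$2^qA'\le4n\,\frac{4^b\,C_1^{a+\rho}}{a!}\,d^{\,a-b}\Big(\frac dn\Big)^{\rho}u_c\le4n\,\frac{(4C_1)^{a+\rho}}{a!}\Big(\frac{d^4}n\Big)^{\rho}u_c. \tag{15}$$

If $a=0$, then $A'$ vanishes unless $q=n$ and $\rho=m-n$, in which case $A'=1$. We have $2^n\le4r_n=4A(n,n-1,1)$. Applying (7) $\rho+1$ times and then (6) gives $2^qA'\le4n(C_1d/n)^{\rho+1}u_c$. Since $C_1d\le n$, the final bound in (15) holds here too.

Combining (14) and (15) gives
$$W'\le4n\,u_c\cdot\frac{C^aa^{a/2}}{a!}\cdot\Big(\frac{Cd^4\sqrt\rho}{n}\Big)^{\rho}.$$
The middle factor is bounded over all $a$, because $a!\ge(a/e)^a$. Since $\rho\le m=dn$, we have $d^4\sqrt\rho/n\le d^{9/2}n^{-1/2}\le n^{-1/20}$, so the last factor is at most 1 for large $n$. ∎

*Proof of Theorem 2.* For $n<m\le n^{11/10}$, the result follows from Lemma 1 and Propositions 5 and 6. For $m=n-1$, the graphs are unrooted trees, which can be sampled uniformly in polynomial time (Wilf 1981).

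For $m=n$, the core is a cycle. Take as a code a length $k\ge3$, an element $g$ of the dihedral group of order $2k$, and a $g$-invariant assignment of rooted trees to the cycle with total size $n$. Give it weight $1/(2k)$. Every code is valid, and each graph receives weight 1 by the orbit–stabilizer theorem. The assignments for a given $g$ number $[z^n]\prod_OT(z^{|O|})$, where $O$ runs over the vertex orbits of $g$. They can therefore be counted and sampled by convolution.

Finally, let $m>n^{11/10}$. We repeat the algorithm of Theorem 1 until the output is connected, and we claim that $u(n,m)\le C\,u_c(n,m)$. We may take $n$ large. In this range a uniform labelled graph is connected with probability tending to 1 (Erdős and Rényi 1959), so $\ell(n,m)\le2u_c(n,m)$.

Let $\bar m=\min(m,N_n-m)$. If $\bar m>n^{11/10}$, Proposition 2 gives $u(n,m)\le C\ell(n,m)$, and the claim follows. Otherwise $\bar m=N_n-m$, and we may assume $\bar m\ge1$. Proposition 1, applied on $\min(n,2\bar m)$ vertices, and (5) give
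$$u(n,m)=u(n,\bar m)\le C\,L(n,\bar m)\le C\big(\ell(n,m)+e\,u(n-1,\bar m)\big).$$
Adding an isolated vertex and then complementing is injective on isomorphism classes and always produces a connected graph. Hence $u(n-1,\bar m)\le u_c(n,m)$, which proves the claim. ∎

## 6. An Algorithm for Sampling and Approximate Counting

Algorithm 1 collects the steps for the main range of Theorem 2. It never tests two general graphs for isomorphism or computes an automorphism group. The only automorphism it handles is the one it has proposed.

> **Algorithm 1: Generation of a Sparse Connected Unlabelled Graph**
>
> **Input:** Integers $n<m\le\min(n^{11/10},N_n)$.
>
> **Output:** A connected graph with $n$ vertices and $m$ edges whose isomorphism class is uniform.
>
> 1. Compute the total weight of the identity codes and of the symmetry codes of each type.
> 2. Choose one of these groups of codes with probability proportional to its weight.
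> 3. Draw a frame with the required parameters, using Proposition 3.
> 4. For a symmetry code, also draw the permutations, starting vertices, bits and trees, as in Proposition 5.
> 5. If the code is valid, **return** the graph it represents. Otherwise go to Step 2.

Because $W$ is known exactly, the frequency of acceptance also estimates the number of graphs.

**Corollary 1.** *Both $u(n,m)$ and $u_c(n,m)$ can be estimated within relative error $\eta$, with probability at least $3/4$, in time polynomial in $n$ and $1/\eta$.*

*Proof.* Unrooted trees can be counted exactly by the formula of Otter (1948). In every other nontrivial case, we have an encoding with computable total weight $W$ and acceptance probability $|\mathcal U|/W\ge n^{-O(1)}$. For dense connected graphs, we obtain it by declaring the codes of disconnected graphs invalid. By Chebyshev's inequality, $n^{O(1)}\eta^{-2}$ draws estimate the acceptance probability within relative error $\eta$ with probability at least $7/8$. By Markov's inequality, imposing a suitable polynomial time limit adds at most $1/8$ to the probability of failure. ∎

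Encodings of disjoint families can also be combined by taking their union. For example, the union over all $n\le m+1$ gives an exactly uniform connected unlabelled graph with $m$ edges and an unspecified number of vertices, in expected time polynomial in $m$.

## 7. Discussion and Conclusion

We have shown that unlabelled graphs, with or without a connectivity requirement, can be generated exactly in expected polynomial time for every number of vertices and edges. In each case, we first remove the most abundant symmetries, which come from isolated vertices or from pendant trees. We then bound the remaining symmetries by comparing the number of ways to describe the moved part with the number of graphs lost by shrinking the fixed part.

The two algorithms differ in efficiency. The sparse encoding for unrestricted graphs needs at most $e+o(1)$ draws on average. Our analysis for connected graphs has large constants and an unoptimized polynomial overhead, and we make no claim about its practical speed. A linear-time algorithm for that case is a natural next question. Our results also leave open exact counting in polynomial time, and uniform generation with a prescribed degree sequence of unbounded maximum degree. The comparisons in Proposition 4 change the degrees, so the latter problem would need different operations.
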